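# Semiclassical Quantum Fisher Information of Reduced States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical limit of the quantum Fisher information of a subsystem. For a pure state this limit is known to be the variance of the action derivative $\partial_\lambda S$ over classical trajectories. We prove that, for WKB states and almost every potential, tracing out an environment replaces it by one of three laws. A subsystem with more than half of the degrees of freedom retains the *conditional* variance of $\partial_\lambda S$, given the final phase-space point of the environment. A subsystem with fewer than half retains nothing at order $\hbar^{-2}$. At exactly half, the limit is given by a minimisation on a tree of classical trajectories. For classically mixed initial states we prove that the quantum Fisher information of any subsystem converges to the classical Fisher information of its Liouville density. The results hold at any fixed time, beyond caustics, and use no diagonal approximation.

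## 1 Introduction

The precision with which a parameter $\lambda$ can be estimated from a state $\rho_\lambda$ is limited by the quantum Fisher information (QFI) [1]. It can be written as a supremum over bounded Hermitian operators [2],

$$
F(\rho_\lambda)=\sup_X\big\{2\,\mathrm{Tr}(X\partial_\lambda\rho_\lambda)-\mathrm{Tr}(\rho_\lambda X^2)\big\}. \tag{1}
$$

For mixed states, evaluating (1) ordinarily requires the spectral decomposition of $\rho_\lambda$. This is out of reach for most systems with large quantum numbers.

For pure states the difficulty can be avoided. RouhbakhshNabati, Braun and Schomerus [3] derived

$$
F\approx\frac{4}{\hbar^2}\,\mathrm{Var}(\partial_\lambda S), \tag{2}
$$

where the variance is over classical trajectories. Headley *et al.* [4] gave an exact path integral for the pure-state QFI and extended (2) to fields. They left the QFI of a reduced state open. Hiranandani, Hope and Haine [5] developed a truncated Wigner method, also for pure states. Jirasek, Lesanovsky and Noel [6] treated driven-dissipative systems by Keldysh path integrals. Their semiclassical expression is again the full variance of $\partial_\lambda S$, now over stochastic trajectories.

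Less is known about the information available in one part of a system. For chaotic many-body dynamics, Tang, Vardhan and Wang [7] found a transition in the late-time subsystem QFI at half the system size, using numerics and random states. The formal reduction of the mixed-state metric to the Fisher–Rao metric as $\hbar\to0$ is discussed in [8]. Entanglement and fidelity of Lagrangian states are studied in [9, 10]. To our knowledge, no counterpart of (2) for a reduced state has been established.

In this work we obtain that counterpart and prove it. Section 2 puts the known purification formula for the QFI in path-integral form and extracts a two-sided estimate from it. Section 3 contains the new results, Theorems 1 and 2. The appendices supply the operator calculus, the case of equal halves, the proof that the hypotheses are generic, and the multi-parameter form.

## 2 Path integral quantum Fisher information of a subsystem

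Let the accessible system $A$ have coordinates $x\in\mathbb R^n$ and the environment $B$ have coordinates $y\in\mathbb R^m$. Put $N=n+m$. The joint state is $\psi=U_\lambda(t,0)\psi_0$, and we write $\partial_\lambda\psi=i\varphi$. The QFIs of the two reduced states are $F_A$ and $F_B$.

We regard $\psi(x,y)$ and $\varphi(x,y)$ as kernels of operators $T$ and $\Phi$. Observables of $A$ then act from the left, and transposed observables of $B$ act from the right. We write $\|\cdot\|_2$ for Hilbert–Schmidt and $L^2$ norms, and $\|\cdot\|_\infty$ for the operator norm. With the real inner product $\mathrm{Re}\,\mathrm{Tr}(T_1^*T_2)$, define the closed real subspaces

$$
\mathcal K_A=\overline{\{XT\}},\qquad \mathcal K_B=\overline{\{Th\}},
$$

where $X$ and $h$ are bounded and Hermitian. Since $\mathrm{Tr}(X\partial_\lambda\rho_A)=2\,\mathrm{Re}\,\mathrm{Tr}[(XT)^*i\Phi]$, Eq. (1) gives

$$
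F_A=4\|\varphi\|_A^2, \tag{3}
$$

where $\|\varphi\|_A$ is the norm of the projection of $\Phi$ onto $i\mathcal K_A$. We define $\|\varphi\|_B$ in the same way.

**Lemma 1.** *Suppose $\|\Phi-Th-iXT\|_2\le\delta$ for bounded Hermitian $h$ and $X$. Then $\|\varphi\|_A$ and $\mathrm{dist}(\Phi,\mathcal K_B)$ both lie within $\delta$ of $\|XT\|_2$.*

*Proof.* The number $\mathrm{Tr}(T^*X'Th')$ is real for all Hermitian $X',h'$, so $i\mathcal K_A\perp\mathcal K_B$. The projections onto $i\mathcal K_A$ and onto $\mathcal K_B^\perp$ therefore both send $Th+iXT$ to $iXT$. Both are contractions. ∎

Such pairs $(h,X)$ can be built by a regularised version of the Lyapunov representation [11].

**Lemma 2.** *For bounded operators $Z,\Phi$ and $\epsilon>0$, set*

$$
K=\int_0^\infty\! dr\,e^{-\epsilon r}e^{-rZZ^*}\Phi\,e^{-rZ^*Z},\qquad h=Z^*K+K^*Z,\qquad iX=KZ^*-ZK^*. \tag{4}
$$

*Then $h$ and $X$ are Hermitian, $\Phi-Zh-iXZ=\epsilon K$, and*

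$$
\|h\|_\infty,\ \|X\|_\infty\le2\sqrt{\pi/\epsilon}\;\|\Phi\|_\infty .
$$

*Proof.* Integration in $r$ gives $ZZ^*K+KZ^*Z+\epsilon K=\Phi$. The first two terms equal $Zh+iXZ$. The norm bounds follow from $\|Z^*e^{-rZZ^*}\|_\infty\le r^{-1/2}$. ∎

Take $Z=T$ and let $\epsilon\to0$. Then $\epsilon K\to\Pi_A\Phi\Pi_B$, where $\Pi_A$ and $\Pi_B$ project onto the kernels of $TT^*$ and $T^*T$. This limit is orthogonal to both $i\mathcal K_A$ and $\mathcal K_B$, so

$$
F_A+4\|\Pi_A\Phi\Pi_B\|_2^2=4\,\mathrm{dist}(\Phi,\mathcal K_B)^2 .
$$

Differentiating the propagator inserts $(i/\hbar)\partial_\lambda S$ in the path integral [4]. The right-hand side therefore equals

$$
\frac4{\hbar^2}\inf_h\int\! dx\,dy\,\Bigg|\int\! dq\,dy'\,\psi_0(q)\!\int_q^{(x,y')}\!\!\mathcal D\tilde q\;e^{iS_\lambda/\hbar}\Big[\partial_\lambda S_\lambda\,\delta(y'-y)-h(y',y)\Big]\Bigg|^2. \tag{5}
$$

This is a closed-time-path integral with a counterterm acting on the environment at the turning point. When $m=0$, $h$ is a number and (5) is the pure-state formula of [4].

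In operator form, (5) is the purification principle of Uhlmann, Fujiwara–Imai and Escher *et al.* [12]. The term $\Pi_A\Phi\Pi_B$ is the mismatch between the QFI and the Bures metric where the rank changes [13]. All our limits are proved through Lemma 1, so they hold both for $F_A$ and for (5).

## 3 Semiclassical reduction for reduced states

### 3.1 Setting and results

Let $\widehat H=\hat p^2/2+V_\lambda(q,t')$, with $V_\lambda$ smooth and real. We assume that its $q$-derivatives of order at least two are bounded. We also assume that $\partial_\lambda V_\lambda$ and $\partial_\lambda^2V_\lambda$ are bounded with all their $q$-derivatives. These bounds are uniform for $t'\in[0,t]$ and locally uniform in $\lambda$. The final time $t$ is arbitrary and fixed.

The initial state is a WKB state,

$$
\psi_0=a(q)\,e^{iS_0(q)/\hbar},\qquad \|a\|_2=1,\qquad S_0\in C^\infty(\mathbb R^N;\mathbb R),
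$$

where $a$ and $S_0$ do not depend on $\hbar$ or $\lambda$. Product states are allowed.

Each $q$ launches a classical trajectory $q(t')$ with initial momentum $\nabla S_0(q)$. Denote its final phase-space point by $(z_A(q),z_B(q))\in\mathbb R^{2n}\times\mathbb R^{2m}$, and put

$$
s(q)=\partial_\lambda S=-\int_0^t dt'\,\partial_\lambda V_\lambda(q(t'),t').
$$

Expectations $\mathbb E$ refer to the probability measure $\mu=|a|^2dq$.

Let $O$ be an open set outside which $a$ vanishes. We use the following conditions on the classical flow.

- **(I$_A$)** On a subset of $O$ of full Lebesgue measure, $z_A$ is injective and has injective differential. This requires $n\ge m$. Condition **(I$_B$)** is the same for $z_B$.
- **(C)** We have $n=m$, the differential $dz_A$ is invertible almost everywhere in $O$, and almost no point of $O$ lies on a cycle.

A *cycle* is a sequence of distinct points $q_1,\dots,q_{2l}\in O$ with

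$$
z_A(q_1)=z_A(q_2),\quad z_B(q_2)=z_B(q_3),\quad\dots,\quad z_B(q_{2l})=z_B(q_1).
$$

Under (C), form a bipartite graph whose vertices are the phase-space points $\alpha$ of $A$ and $\beta$ of $B$. Each $q\in O$ with $dz_A(q)$ invertible is an edge joining $z_A(q)$ to $z_B(q)$. Almost every component of this graph is a countable tree.

A *kernel* is a measurable function of pairs of vertices in the same component. It is *bounded* if it acts on the $\ell^2$ spaces of the components with essentially bounded norm. For $b\in L^2(O)$ define

$$
\mathsf T[b](\alpha,\beta)=\frac{b(q)}{|\det dz_A(q)|^{1/2}}
$$

if $q$ joins $\alpha$ to $\beta$, and $\mathsf T[b](\alpha,\beta)=0$ if there is no such edge.

**Theorem 1.**

*(a) Under (I$_A$),*

$$
\boxed{\ \lim_{\hbar\to0}\hbar^2F_A=4\,\mathbb E\big[\mathrm{Var}(\partial_\lambda S\mid z_B)\big],\qquad \lim_{\hbar\to0}\hbar^2F_B=0.\ } \tag{6}
$$

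*Under (I$_B$) the same holds with $A$ and $B$ exchanged.*

*(b) Under (C),*

$$
\lim_{\hbar\to0}\hbar^2F_A=4\inf_h\int d\alpha\sum_\beta\big|\big(\mathsf T[sa]-\mathsf T[a]h\big)(\alpha,\beta)\big|^2, \tag{7}
$$

*where $h$ ranges over bounded Hermitian kernels on the $B$-vertices.*

*(c) Fix $V_\lambda$, $S_0$, $\lambda$ and $t$. For almost every potential in the family of arbitrarily small time-dependent perturbations of Appendix C, the following holds with $O=\mathbb R^N$: (I$_A$) if $n>m$, (I$_B$) if $n<m$, and (C) if $n=m$.*

Equation (6) is the main result. Trajectories that leave the environment at the same phase-space point remain mutually coherent in $A$. Only phase differences among those trajectories can be measured there.

When the $\hbar^{-2}$ term vanishes, a stronger hypothesis lets us find the true leading order.

**Theorem 2.** *Let $a\in C_c^\infty$. Suppose that $z_B$ is injective and has injective differential on $\operatorname{supp}a$. Let $p_\lambda$ be the probability density of $z_A$. Then*

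$$
\lim_{\hbar\to0}F_A=\int_{p_\lambda>0}dz\,\frac{(\partial_\lambda p_\lambda)^2}{p_\lambda}<\infty. \tag{8}
$$

Theorems 1(a) and 2 are proved in this section. Parts (b) and (c) of Theorem 1 are proved in Appendices B and C.

### 3.2 The action insertion and the Van Vleck operators

We use three standard facts about the Weyl quantisation of symbols that are bounded with all derivatives [14, 15]. Here $\Gamma_t$ is the classical flow.

- **(S1)** In operator norm, $\mathrm{Op}(f)\mathrm{Op}(g)=\mathrm{Op}(fg)+O(\hbar)$ and $[\mathrm{Op}(f),\mathrm{Op}(g)]=i\hbar\,\mathrm{Op}(\{f,g\})+O(\hbar^2)$. Also $\|\mathrm{Op}(f)\|_\infty\le\sup|f|+o(1)$.
- **(S2)** In operator norm, $U^*\mathrm{Op}(f)U=\mathrm{Op}(f\circ\Gamma_t)+O(\hbar^2)$.
- **(S3)** For $b\in C_c^\infty$ we have $\mathrm{Op}(f)(be^{iS/\hbar})=\big(f(q,\nabla S)b+\hbar\mathcal Lb\big)e^{iS/\hbar}+O(\hbar^2)$ in $L^2$. Here $\mathcal L$ is a first-order differential operator with smooth coefficients.

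Define the isometry $\Psi[b]=U_\lambda(t,0)(be^{iS_0/\hbar})$, so that $\psi=\Psi[a]$. Duhamel's formula and (S2) give

$$
-i\hbar\,U^*\partial_\lambda U=\mathrm{Op}(\sigma)+O(\hbar^2),\qquad \sigma=-\int_0^tdt'\,\partial_\lambda V_\lambda\circ\Gamma_{t'}. \tag{9}
$$

By (S3) and the density of $C_c^\infty$ in $L^2$,

$$
\hbar\varphi=\Psi[sa]+o(1). \tag{10}
$$

In particular, the QFI of the whole system satisfies $\hbar^2F_{AB}\to4\,\mathrm{Var}(s)$, in agreement with (2).

Now take $n\ge m$. Let $T[b]$ be the operator with kernel $(2\pi\hbar)^{-m/2}\Psi[b]$. From here on, traces and Hilbert–Schmidt norms use $\tau=(2\pi\hbar)^m\mathrm{Tr}$, so that $\|T[b]\|_2=\|b\|_2$. This rescaling does not affect Lemma 1.

Let $\mathrm{Op}_A$ be the quantisation on $A$, and $\mathrm{Op}_B$ the transposed quantisation on $B$. Let $[c,b]_B$ be the density of the image of $\bar c\,b\,dq$ under $z_B$, and define $[c,b]_A$ likewise.

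Call $q$ *regular* if $dz_A(q)$ is injective and the map from initial to final position has invertible differential at $q$. Appendix A shows that we may assume the second property almost everywhere, and proves the following lemma.

**Lemma 3.** *An open set $O'$ of regular points is, up to a null set, a countable disjoint union of open patches $O_j$ with compact closure in $O'$, with the following properties. Let $\mathcal A$ be the space of smooth functions compactly supported in the union of finitely many patches. There are operators $W[b]$, linear in $b\in\mathcal A$, with*

$$
\|W[b]\|_\infty=O(1),\qquad \|W[b]-T[b]\|_2=O(\hbar).
$$

*Up to $O(\hbar)$ in $\|\cdot\|_2$,*

$$
\mathrm{Op}_A(f)W[b]=W[(f\circ z_A)b],\qquad W[b]\mathrm{Op}_B(f)=W[(f\circ z_B)b]. \tag{11}
$$

*If $b$ and $c$ are supported in the same patch, then up to $O(\hbar)$ in $\|\cdot\|_\infty$,*

$$
W[c]^*W[b]=\mathrm{Op}_B([c,b]_B). \tag{12}
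$$

*If $n=m$, the same is true of $W[b]W[c]^*=\mathrm{Op}_A([c,b]_A)$. If $z_A$ is injective on $O'$, then (12) holds for all $b,c\in\mathcal A$.*

### 3.3 The conditional variance

By (3) and (10), Theorem 1(a) is the case $u=s$ of the next statement. Complex $u$ will be needed for Theorem 2.

**Proposition 4.** *Under (I$_A$), for every complex $u\in L^2(\mu)$,*

$$
\|\Psi[ua]\|_A^2\to\mathbb E\big|u-\mathbb E[\mathrm{Re}\,u\mid z_B]\big|^2,\qquad
\|\Psi[ua]\|_B^2\to\mathbb E\big(\mathbb E[\mathrm{Im}\,u\mid z_B]\big)^2 .
$$

*Proof.* The square roots of all four quantities are 1-Lipschitz in $u\in L^2(\mu)$. We may therefore take $u\in C_c^\infty$ with $|u|\le M$.

*Step 1: localisation.* Fix $\delta>0$. Choose a compact set of regular points on which $z_A$ is injective and whose complement has $\mu$-measure less than $\delta^2$. A map that is injective on a compact set, and locally injective at each of its points, is injective on a neighbourhood of it. Take a regular such neighbourhood as $O'$ in Lemma 3. Choose $a'\in\mathcal A$ with $\|a-a'\|_2\le\delta$.

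For $\epsilon>0$ define the smooth functions

$$
p=[a',a']_B,\qquad g=\frac1{p+\epsilon},\qquad v=v_1+iv_2=g\,[a',ua']_B,\qquad u_0=u-v\circ z_B .
$$

They satisfy $|v|\le M$, $|u_0|\le2M$ and $[a',u_0a']_B=\epsilon v$.

*Step 2: test operators.* Put

$$
Z=W[a'],\qquad G=Z\,\mathrm{Op}_B(\sqrt g),\qquad G_0=W[u_0a']\,\mathrm{Op}_B(\sqrt g),
$$

$$
h_j=\mathrm{Op}_B(v_j),\qquad X_j=Gh_jG^*,\qquad Y=G_0G^* .
$$

By (12) and (S1), $\|G\|_\infty\le1+o(1)$ and $\|G_0\|_\infty\le2M+o(1)$. Hence $h_j$, $X_j$ and $Y$ have norms at most $2M+o(1)$. This bound does not depend on $\delta$ or $\epsilon$.

Equations (11) and (12) give, up to $o(1)$ in $\|\cdot\|_2$,

$$
\begin{aligned}
Zh_j&=W[(v_j\circ z_B)\,a'], & X_jZ&=W[((gp\,v_j)\circ z_B)\,a'],\\
YZ&=W[((gp)\circ z_B)\,u_0a'], & Y^*Z&=W[((\epsilon g\bar v)\circ z_B)\,a'].
\end{aligned}
$$

Wherever $a'\ne0$ we have $p\circ z_B>0$. There $gp\to1$ and $\epsilon g\to0$ as $\epsilon\to0$. By dominated convergence,

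$$
X_jZ\simeq Zh_j,\qquad YZ\simeq W[u_0a'],\qquad Y^*Z\simeq0,
$$

where $\simeq$ allows an error that vanishes when first $\hbar\to0$ and then $\epsilon\to0$.

*Step 3: two decompositions.* Since $u=u_0+v\circ z_B$, we obtain

$$
W[ua']\simeq Zh_1+i\big[X_2-i(Y-Y^*)\big]Z\simeq\big[X_1+Y+Y^*\big]Z+iZh_2 .
$$

Both bracketed operators are Hermitian. By the norm bounds of Step 2, replacing $Z$ by $T[a]$ and $W[ua']$ by $T[ua]$ costs $O(M\delta)$. Lemma 1 and its mirror image then give

$$
\|\Psi[ua]\|_A\simeq\|(u-v_1\circ z_B)a'\|_2+O(M\delta),\qquad
\|\Psi[ua]\|_B\simeq\|(v_2\circ z_B)a'\|_2+O(M\delta).
$$

*Step 4: removing the cutoffs.* Write $P=[a',ua']_B$. As $\epsilon\to0$, the squares of the two norms on the right tend to

$$
\|ua'\|_2^2-\int\frac{(\mathrm{Re}\,P)^2}{p}\qquad\text{and}\qquad\int\frac{(\mathrm{Im}\,P)^2}{p}.
$$

The integrands are Lipschitz functions of $(P,p)$ on the cone $|P|\le Mp$. As $\delta\to0$, the densities $P$ and $p$ converge in $L^1$ to $[a,ua]_B$ and $[a,a]_B$. The ratio of these limits is $\mathbb E[u\mid z_B]$, which proves the claim. ∎

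### 3.4 The classical Fisher information

*Proof of Theorem 2.* The map $z_B$ embeds a neighbourhood of $\operatorname{supp}a$. Hence (I$_B$) holds, and there is a real $f\in C_c^\infty(\mathbb R^{2m})$ with $f\circ z_B=s$ near $\operatorname{supp}a$.

Regard $f$ as a function on the full phase space. Then $\sigma-f\circ\Gamma_t$ vanishes at $(q,\nabla S_0(q))$ for $q$ near $\operatorname{supp}a$. By (9), (S2) and (S3),

$$
\varphi-\hbar^{-1}\big(1\otimes\mathrm{Op}(f)\big)\psi=\Psi[\mathcal La]+O(\hbar). \tag{13}
$$

Since $\nabla a=0$ almost everywhere on $\{a=0\}$, we can write $\mathcal La=ua$ with $u\in L^2(\mu)$. The subtracted vector in (13) lies in $\mathcal K_B$, so it does not affect $\|\varphi\|_A$. Proposition 4 with $A$ and $B$ exchanged gives

$$
F_A\to4\,\mathbb E\big(\mathbb E[\mathrm{Im}\,u\mid z_A]\big)^2<\infty. \tag{14}
$$

To identify this limit, take a real $g\in C_c^\infty(\mathbb R^{2n})$. We compute $\partial_\lambda\langle\mathrm{Op}_A(g)\rangle$ in two ways.

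First, it equals $2\,\mathrm{Re}\langle\mathrm{Op}_A(g)\psi,i\varphi\rangle$. The vector in $\mathcal K_B$ again drops out, and (13) gives the limit $-2\,\mathbb E[g(z_A)\,\mathrm{Im}\,u]$.

Second, by (9) and (S2), it equals

$$
\frac i\hbar\big\langle\psi_0,[\mathrm{Op}(g\circ\Gamma_t),\mathrm{Op}(\sigma)]\psi_0\big\rangle+O(\hbar).
$$

Classical first-order perturbation theory gives $\{\sigma,g\circ\Gamma_t\}=\partial_\lambda(g\circ\Gamma_t)$. By (S1) and (S3), the limit is therefore $\int g\,\partial_\lambda p_\lambda$. The density $p_\lambda$ is smooth here, because $z_A$ is a submersion wherever $z_B$ is an immersion (Appendix A).

Comparing the two limits yields $\partial_\lambda p_\lambda=-2p_\lambda\,\mathbb E[\mathrm{Im}\,u\mid z_A]$. Substitution in (14) gives (8). ∎

### 3.5 Mixed initial states

Consider the density matrix

$$
\rho_0(q,q')=\int dk\;a(q,k)\,\overline{a(q',k)}\,e^{ik\cdot(q-q')/\hbar},\qquad a\in C_c^\infty,\quad \|a\|_2=1. \tag{15}
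$$

Its Wigner function tends to the classical density $|a(q,k)|^2$. It is purified by the WKB state $a(q,k)e^{ik\cdot q/\hbar}$, where $k$ is the position of a free reference system that we include in $B$.

The reference starts at the phase-space point $(k,q)$ and evolves linearly. Its final point thus records the physical initial condition $(q,k)$, and the hypothesis of Theorem 2 holds automatically.

**Corollary 5.** *For the initial state (15), every potential of Section 3.1 and every time $t$, the QFI of any subsystem converges to the classical Fisher information of its marginal Liouville density. This includes the whole system.*

Suppose instead that $A$ starts in a pure WKB state, and only an environment $E$ with $m_E$ degrees of freedom starts in a state (15). The purified environment has $2m_E$ degrees of freedom, so (I$_A$) requires $n\ge2m_E$. Whenever (I$_A$) holds, (6) becomes

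$$
\hbar^2F_A\to4\,\mathbb E\big[\mathrm{Var}\big(\partial_\lambda S\mid z_E(0),z_E(t)\big)\big].
$$

## 4 Discussion

Under (I$_A$), the law of total variance gives a sum rule:

$$
\hbar^2(F_{AB}-F_A-F_B)\to4\,\mathrm{Var}\big(\mathbb E[\partial_\lambda S\mid z_B]\big).
$$

The part of $\partial_\lambda S$ that can be predicted from the environment's final point is lost to $A$, but it is not gained by $B$. At this order it is accessible only to joint measurements.

The threshold at $n=m$ comes from a dimension count. The trajectories form an $N$-dimensional family, which is generically resolved by a $2n$-dimensional phase space when $2n>N$. In contrast to the setting of [7], neither chaos nor late times are needed.

At the threshold, the conditional variance is in general only an upper bound. It is what one obtains by restricting (7) to diagonal $h$. For example, take a component with edges $(\alpha_1,\beta_1)$, $(\alpha_1,\beta_2)$ and $(\alpha_2,\beta_2)$. Let their weights be $w_j=|\mathsf T[a]|^2>0$ and their action derivatives $s_j$. Minimising over $2\times2$ matrices $h$ gives

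$$
\frac{w_2w_3(s_2-s_3)^2}{w_1+w_2+w_3},\qquad\text{whereas diagonal }h\text{ gives}\qquad\frac{w_2w_3(s_2-s_3)^2}{w_2+w_3}.
$$

Such components occur with positive measure. For $n=m=1$, take a final state made of three narrow packets centred at $(x_j,y_j)=(0,1),(0,0),(1,0)$, with phases $(x-x_j)(y-y_j)/\hbar$.

The scope of the results is as follows.

- The time and the number of degrees of freedom are fixed, and no convergence rate is claimed. Lattice fields with potentials in our class are covered, but their continuum limit is not.
- The amplitude is independent of $\hbar$. This excludes coherent states, whose fixed-time QFI is of lower order.
- For $n<m$ outside the hypothesis of Theorem 2, we prove only $F_A=o(\hbar^{-2})$.
- Theorem 1(c) uses time-dependent perturbations. For a given autonomous system the conditions must be checked. When the unperturbed potential and $S_0$ are quadratic, $z_A$ is affine and (I$_A$) is a rank condition on one matrix.

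## 5 Conclusion

We have extended the trajectory formula for the QFI from pure states to reduced states, with complete asymptotic proofs. For generic potentials, the $\hbar^{-2}$ term is a conditional variance of the action derivative above half the system size, a minimisation on a classical tree at half, and zero below half. For classically mixed initial states, the leading term is the classical Fisher information. In each case the limit is computed from classical trajectories, without constructing the reduced density matrix. Uniformity in time and in the number of modes remains open.

## Appendix A. Van Vleck kernels as operators

**Caustics.** Let $(Q,P)$ be the final position and momentum. An additional free evolution for a time $\theta$ is a $\lambda$-independent product unitary. It changes $z_A$ and $z_B$ by linear symplectic maps, so it affects none of our hypotheses or conclusions.

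It replaces $\det\partial_qQ$ by $\det(\partial_qQ+\theta\,\partial_qP)$. This polynomial in $\theta$ is nonzero at $\theta=i$, because the columns of $(\partial_qQ,\partial_qP)$ span a Lagrangian plane. By Fubini's theorem, for almost every real $\theta$ it is nonzero at almost every $q$. We fix such a $\theta$.

**Patches.** Near a regular point, the map $q\mapsto Q=(x,y)$ is a diffeomorphism onto a box. On this box the accumulated action $S(x,y)$, including $S_0$, satisfies

$$
z_A=(x,\partial_xS),\qquad z_B=(y,\partial_yS).
$$

Thus $dz_A$ is injective if and only if $\partial_x\partial_yS$ has rank $m$, which holds if and only if $dz_B$ is surjective. For $n=m$ we also have $|\det dz_A|=|\det dz_B|$.

Split $x=(x',x'')$ with $x'\in\mathbb R^m$ so that $\partial_{x'}\partial_yS$ is invertible. Shrink the box until this matrix is close to a constant one. The patches are disjoint open dyadic cubes in $q$, each compactly contained in such a neighbourhood.

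For $b$ supported in a patch, the Van Vleck–Maslov theorem [16] states that

$$
\Psi[b]=\tilde b\,e^{iS/\hbar}+O_{L^2}(\hbar),\qquad \tilde b(Q)=e^{-i\pi\nu/2}\,|\det\partial_qQ|^{-1/2}\,b(q),
$$

where the Maslov index $\nu$ is constant on the patch. Define $W[b]$ to have kernel $(2\pi\hbar)^{-m/2}\tilde b\,e^{iS/\hbar}$, and extend linearly. Equation (11) is then (S3).

**Products.** We use Kuranishi's change of variables [14]. For $b$ and $c$ in one patch, the kernel of $W[c]^*W[b]$ is

$$
(2\pi\hbar)^{-m}\int dx\;\overline{\tilde c(x,y)}\,\tilde b(x,y')\,e^{i(y'-y)\cdot\eta/\hbar},\qquad \eta=\int_0^1dr\,\partial_yS\big(x,y+r(y'-y)\big).
$$

By the choice of box, $x\mapsto(\eta,x'')$ is a diffeomorphism onto its image. Integrating over $x''$ leaves a pseudodifferential operator with a smooth, compactly supported amplitude in $(y,y',\eta)$. At $y=y'$ this amplitude is $[c,b]_B(y,\eta)$.

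This proves (12). Taking $c=b$ and using (S1) gives $\|W[b]\|_\infty=O(1)$. For $n=m$, the same calculation applies with $x$ and $y$ exchanged.

Finally, let $z_A$ be injective on $O'$, and let $b$ and $c$ lie in different patches with actions $S_1$ and $S_2$. Then $\partial_xS_1(x,y')\ne\partial_xS_2(x,y)$ on the supports. Integration by parts in $x$ gives $W[c]^*W[b]=O(\hbar^\infty)$. Since also $[c,b]_B=0$, Eq. (12) holds. This proves Lemma 3. ∎

## Appendix B. Equal halves

Assume (C), and apply Lemma 3 to the set of regular points of $O$. Each patch defines a volume-preserving map $z_B\circ z_A^{-1}$. It follows that

$$
\int dv\sum_{v'}k(v,v')=\int dv'\sum_vk(v,v')
$$

for every nonnegative kernel $k$. Hence $\tau(k)=\int dv\,k(v,v)$ is a trace on kernels, as in the Feldman–Moore construction [17]. Null sets of edges meet only a null set of components.

With $\|k\|_2^2=\tau(k^*k)$ we have $\|\mathsf T[b]\|_2=\|b\|_2$, and $\mathsf T[b]$ is bounded for $b\in\mathcal A$. Lemma 2 and the distance statement of Lemma 1 hold for kernels, with the same proofs. The infimum in (7) is the squared distance appearing in Lemma 1.

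**Step 1: convergence of moments.** We claim that, for $b_i\in\mathcal A$,

$$
\tau\big(W[b_1]^*W[b_2]\cdots W[b_{2l}]\big)\to\tau\big(\mathsf T[b_1]^*\mathsf T[b_2]\cdots\mathsf T[b_{2l}]\big). \tag{16}
$$

By linearity, let each $b_i$ be supported in one patch. For $l=1$, the limit on the left and the trace on the right both equal $\int\bar b_1b_2$. For $l>1$ we use induction.

Suppose two cyclically adjacent factors belong to the same patch. By Lemma 3 we can replace their product by a pseudodifferential operator and absorb it in a neighbouring factor. The error in the trace is $O(\hbar)$, because all remaining factors are bounded in both norms. The kernels $\mathsf T$ obey the same rules exactly, with diagonal kernels in place of $\mathrm{Op}$. Both sides therefore reduce to the same shorter word.

Otherwise, the right side of (16) sums over closed walks that never backtrack. It vanishes, since the components are trees.

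The left side is then an oscillatory integral whose phase is the alternating sum of the $2l$ actions. The phase is stationary exactly when consecutive trajectories alternately share $z_A$ and $z_B$, that is, on such closed walks. The points of $\operatorname{supp}b_{2l}$ that occur in such a walk within the supports form a compact set $C$. This set is null by (C).

Choose a smooth $\chi$ equal to one near $C$, with $\|\chi b_{2l}\|_2\le\delta$. The term containing $(1-\chi)b_{2l}$ has no stationary points and is $O(\hbar^\infty)$. The term containing $\chi b_{2l}$ is $O(\delta)$ by Cauchy–Schwarz, with a constant independent of $\chi$ and $\hbar$. This proves (16).

**Step 2: an inequality on trees.** Moments alone do not control the QFI, because the reduced state can have many small eigenvalues. The following estimate provides that control.

Let $Z=\mathsf T[a']$ with $a'\in\mathcal A$ and $\|a'\|_2\le2$. Put

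$$
R_A=\epsilon(\epsilon+ZZ^*)^{-1},\qquad R_B=\epsilon(\epsilon+Z^*Z)^{-1}.
$$

We claim that each edge $e=(\alpha,\beta)$ satisfies

$$
|Z_e|^2\,R_A(\alpha,\alpha)\,R_B(\beta,\beta)\le\epsilon/4. \tag{17}
$$

We use the cavity identity for trees [18]. Let $D=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}$. Since the graph is bipartite, the diagonal entries of $(D-i\sqrt\epsilon)^{-1}$ are those of $iR_A/\sqrt\epsilon$ and $iR_B/\sqrt\epsilon$.

Deleting $e$ disconnects $\alpha$ from $\beta$. After the deletion, let the two diagonal entries be $ix_\alpha$ and $ix_\beta$, with $x_\alpha,x_\beta>0$. Restoring $e$ is a rank-two perturbation, which divides both entries by $1+\xi$, where $\xi=|Z_e|^2x_\alpha x_\beta$. The left side of (17) is thus $\epsilon\,\xi/(1+\xi)^2\le\epsilon/4$.

Now let $M=\sup|s|$, and let $\chi_J$ be the indicator of the first $J$ patches. Write $K(\Phi)$ for the kernel $K$ in (4). Left multiplication by $ZZ^*$ and right multiplication by $Z^*Z$ are commuting positive operators. The spectral theorem gives

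$$
\|\epsilon K(\Phi)\|_2\le\min\big\{\|\Phi\|_2,\ \|R_A\Phi\|_2,\ \|\Phi R_B\|_2\big\}. \tag{18}
$$

Split $\mathsf T[sa'\chi_J]$ into $2J$ pieces, according to the patch and to whether $R_A(\alpha,\alpha)\le R_B(\beta,\beta)$ on the edge. Consider a piece $\Phi_j$ in $O_j$ on which this inequality holds.

The edges of one patch share no vertices, so $\Phi_j\Phi_j^*$ is diagonal. Also $R_A^2\le R_A$, and (17) gives $|Z_e|R_A(\alpha,\alpha)\le\sqrt\epsilon/2$. Hence

$$
\|R_A\Phi_j\|_2^2\le\frac{M^2\sqrt\epsilon}{2}\int_{z_A(O_j)}\!d\alpha\,|Z_e|\le M^2\sqrt\epsilon\;\mathrm{vol}\big(z_A(O_j)\big)^{1/2}.
$$

The other pieces are bounded in the same way using $R_B$. By (18),

$$
\|\epsilon K(\mathsf T[sa'\chi_J])\|_2\le C_J\,\epsilon^{1/4}, \tag{19}
$$

where $C_J$ does not depend on $a'$.

**Step 3: comparison.** Fix $\delta\in(0,1)$ and make the following choices in order.

1. Choose $J$ with $\|a(1-\chi_J)\|_2\le\delta$.
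2. Choose $b'\in\mathcal A$ with $\|b'-sa\chi_J\|_2\le\delta$.
3. Choose $\epsilon$ with $C_J\epsilon^{1/4}\le\delta$.
4. Choose $a'\in\mathcal A$ with $\|a-a'\|_2\le\delta/(1+\Lambda)$, where $\Lambda$ bounds $4\sqrt{\pi/\epsilon}\,\|\mathsf T[b']\|_\infty$ and $4\sqrt{\pi/\epsilon}\,\|W[b']\|_\infty$ for all small $\hbar$.

Apply Lemma 2 on the tree with $(Z,\Phi)=(\mathsf T[a'],\mathsf T[b'])$. By (18) and (19), $\|\epsilon K\|_2\le(2+M)\delta$. Apply it also to the operators $(Z,\Phi)=(W[a'],W[b'])$.

The norms $\|Z\|_\infty$ are bounded uniformly in $\hbar$. We may therefore truncate the integral in (4) and expand the exponentials. This approximates $K$ in $\|\cdot\|_2$ by the same polynomials in both settings, uniformly in $\hbar$. By (16), the quantum values of $\|\epsilon K\|_2$ and $\|XZ\|_2$ converge to their values on the tree.

In both settings $\|h\|_\infty+\|X\|_\infty\le\Lambda$. Replacing $a'$ by $a$ and $b'$ by $sa$ therefore costs $O(\delta)$, with a constant depending only on $M$.

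By Lemma 1 and (10), $\hbar\sqrt{F_A}/2$ lies within $O(\delta)+o(1)$ of the tree value of $\|XZ\|_2$. By Lemma 1 on the tree, the square root of the infimum in (7) lies within $O(\delta)$ of the same number. Letting $\hbar\to0$ and then $\delta\to0$ proves Theorem 1(b). ∎

## Appendix C. Generic potentials

Choose real $V_i\in C_c^\infty(\mathbb R^N\times(0,t))$ whose span approximates every real test function in the $C^2$ norm. Scale them so that $\sum_i\|V_i\|_{C^r}<\infty$ for every $r$. Any given one of these sums can be made as small as desired.

The family in Theorem 1(c) is $V_\lambda+\sum_ic_iV_i$, with the $c_i$ independent and uniform on $[-1,1]$. Write $z=(z_A,z_B)$. The proof is a parametric transversality argument based on two facts.

**(i) For distinct $q_1,\dots,q_l$, the map $c\mapsto(z(q_1),\dots,z(q_l))$ has surjective differential.** On some initial interval $[0,t_0]$ the trajectories have distinct positions. A perturbation $\delta V$ can therefore exert an independent force $f$ on each of them.

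The variational equation is $\delta\ddot q+(\nabla^2V)\delta q=f$. A suitable $f$ supported in $(0,t_0)$ produces any prescribed $(\delta q,\delta\dot q)$ at $t_0$. The subsequent linearised flow is invertible.

**(ii) For fixed $q$, the map $c\mapsto\operatorname{ran}dz(q)$ into the Lagrangian Grassmannian has surjective differential.** Take $\delta V$ vanishing to first order along the trajectory, so that the trajectory is unchanged.

For short times the plane is the graph of a symmetric matrix $\Sigma$, which obeys $\dot\Sigma=-\Sigma^2-\nabla^2V$. The Hessian of $\delta V$ can produce any symmetric $\delta\Sigma(t_0)$. The subsequent flow acts on the Grassmannian by a diffeomorphism.

In both cases the response is continuous in the $C^2$ norm of $\delta V$. At each point, finitely many of the $c_i$ therefore suffice for surjectivity.

**Rank.** Let $n\ge m$. The Lagrangian planes that do not project injectively to the phase space of $A$ form an algebraic subset of the connected Grassmannian. This subset is proper, as the plane generated by $\sum_{i\le m}x_iy_i$ shows, and so it is null. By (ii), for each fixed $q$, the differential $dz_A(q)$ is almost surely injective.

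**Coincidences.** Consider $e$ smooth equations in $d<e$ unknowns, whose differential in $c$ is surjective at every solution. Almost surely they have no solution.

To see this, select $e$ of the $c_i$ and freeze the others. The solutions at which the corresponding Jacobian is invertible form a $d$-dimensional manifold. Its projection to the selected $e$ coordinates is null. There are only countably many selections, and together they account for all solutions.

Fix $q_1$. By (i), this principle applies in two cases.

- For $n>m$, the condition $z_A(q_2)=z_A(q_1)$ with $q_2\ne q_1$ consists of $2n$ equations in $N<2n$ unknowns.
- For $n=m$, a cycle of length $2l$ through $q_1$ imposes $2lN$ linearly independent conditions on the endpoints. There are $(2l-1)N$ unknowns.

Thus each fixed $q_1$ is almost surely free of these coincidences. By Fubini's theorem, almost surely the same holds for almost every $q_1$. This gives (I$_A$) for $n>m$ and (C) for $n=m$. Exchanging $A$ and $B$ gives the case $n<m$, and Theorem 1(c) follows. ∎

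## Appendix D. Multi-parameter generalisation

The QFI matrix is determined by the single-parameter QFI along each direction in parameter space. Conditions (I$_A$), (I$_B$) and (C) do not depend on the direction. Polarising (6) therefore gives, under (I$_A$),

$$
\lim_{\hbar\to0}\hbar^2(F_A)_{ij}=4\,\mathbb E\big[\mathrm{Cov}(\partial_iS,\partial_jS\mid z_B)\big].
$$

Equation (7) polarises in the same way. Equation (8) becomes the classical Fisher matrix $\int\partial_ip\,\partial_jp/p$.
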